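\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\HMon}{HMon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
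\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A characterisation of fibre-like Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codogni, Fanelli, Svaldi and Tasin found a sufficient condition and a necessary
condition for a terminal $\Q$-factorial Fano variety to be fibre-like, that is, to be a
general fibre of a Mori fibre space, and they settled the rigid case. We characterise
fibre-likeness with no rigidity assumption, using monodromy on the Hilbert scheme.
The property is deformation invariant for Fano manifolds and for terminal threefolds,
while for terminal varieties in general it is neither open nor closed. Neither of the
earlier conditions can replace ours. In every dimension at least eight there are Fano
manifolds which satisfy the necessary condition and are not fibre-like, and there are
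fibre-like Fano manifolds none of whose smooth deformations satisfies the sufficient one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By \cite{BCHM}, the minimal model program (MMP) takes every uniruled projective manifold
to a Mori fibre space (MFS). This paper is about the following problem from \cite{CFST}.

\begin{question}
Is there a necessary and sufficient condition for a terminal $\Q$-factorial Fano variety
to be a general fibre of a Mori fibre space?
\end{question}

Such varieties are called \emph{fibre-like} (see Definition \ref{def:fl}). The main
theorem of Codogni, Fanelli, Svaldi and Tasin \cite[Theorem 1.2]{CFST} gives the implications
\begin{equation}\label{eq:old}
N^1(F)_\Q^{\Aut(F)}=\Q K_F
\ \Longrightarrow\ F\text{ is fibre-like}\ \Longrightarrow\
N^1(F)_\Q^{\Mon(F)}=\Q K_F ,
\end{equation}
and shows that the first one is an equivalence when $F$ is rigid. Here $\Mon(F)$ is the
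group of symmetries of $N^1(F)$ which respect the contractions of $F$
(Definition \ref{def:mon}). We call the two outer conditions the \emph{sufficient
criterion} and the \emph{necessary criterion}.

For manifolds of dimension at most three, it is shown in \cite{CFST}, case by case, that
the necessary criterion is also sufficient and that fibre-likeness is invariant under
deformation. The resulting list of threefolds agrees with Prokhorov's list of $G$-Fano
threefolds \cite{Pro}. The sequel \cite{CFST2} treats toric manifolds, manifolds of high
index and some manifolds of large Picard number. Two questions are left open in the
introduction of \cite{CFST}: whether fibre-likeness is open in families, and whether the
necessary criterion is sufficient for all Fano manifolds. The low-dimensional results
suggest a third, namely whether the sufficient criterion is necessary up to deformation.
We give a characterisation and answer these three questions.

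Embed $F$ by a multiple of $-K_F$ and stratify the Hilbert scheme by its iterated singular
loci. Each branch at $[F]$ of the closure of a stratum gives a monodromy group acting on
$N^1(F)_\Q$. Let $\Gamma_1(F),\dots,\Gamma_\ell(F)$ be the intersections of these groups
with $\Mon(F)$ (Definition \ref{def:gamma}). Our main result is the following
(cf.\ Theorems \ref{thm:char} and \ref{thm:def}).

\begin{theorem}\label{main}
Let $F$ be a terminal $\Q$-factorial Fano variety.
\begin{itemize}
\item \textbf{Characterisation:} $F$ is fibre-like if and only if
\[
N^1(F)_\Q^{\Gamma_i(F)}=\Q K_F\quad\text{for some } i.
\]
\item \textbf{Realisation:} If $F$ is fibre-like, the MFS can be chosen with terminal total
space and with a smooth projective curve as its base.
\item \textbf{Deformation invariance:} If $F$ is smooth or $\dim F\le 3$, there is a single
group $\Gamma(F)$, the monodromy group of the component of the Hilbert scheme through
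$[F]$. Fibre-likeness is constant in connected families of such varieties.
\end{itemize}
\end{theorem}

Both implications in \eqref{eq:old} and the rigid case follow from this
(Remark \ref{rem:old}). The group $\Gamma(F)$ can be computed in examples. In
Corollary \ref{cor:ci} we do so for complete intersections and iterated double covers of
$(\pp^m)^r$.

The proof of Theorem \ref{main} combines the monodromy results of \cite{KM92,dFH,CFST} with
deformation theory and a relative MMP. Most of our work goes into showing that $\Gamma(F)$
cannot be replaced by either of the groups in \eqref{eq:old}
(cf.\ Theorems \ref{thm:nec}, \ref{thm:odd} and \ref{thm:toric}).

\begin{theorem}\label{main2}\hfill
\begin{itemize}
\item \textbf{The necessary criterion is not sufficient:} For every $n\ge 8$ there is a Fano
manifold of dimension $n$ and Picard number two which satisfies the necessary criterion and
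is not fibre-like. There are terminal $\Q$-factorial toric examples in every even dimension
$n\ge4$.
\item \textbf{The gap is arbitrary:} For every $r\ge2$ and every subgroup $\Gamma$ of the
symmetric group $\Sym_r$, there is a Fano manifold $F$ with $N^1(F)=\Z^r$,
$\Mon(F)=\Sym_r$ and $\Gamma(F)=\Gamma$.
\item \textbf{The sufficient criterion is not necessary, even up to deformation:} In
infinitely many dimensions there is a fibre-like Fano manifold $F$ such that
$\dim N^1(F')_\Q^{\Aut(F')}\ge2$ for every Fano manifold $F'$ deformation equivalent to $F$.
\end{itemize}
\end{theorem}

Some hypothesis is needed in the last part of Theorem \ref{main}. We show this by adapting
Totaro's examples of jumping nef cones \cite{Tot}.

\begin{theorem}[= Theorem \ref{thm:jump}]
There is a flat family $F_{\alpha,\beta}$ of terminal $\Q$-factorial Fano varieties over
$\A^2$, with general member $\pp^7\times\pp^7$, such that $F_{\alpha,\beta}$ is fibre-like
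exactly when $\alpha\beta\ne0$ or $\alpha=\beta=0$. In particular fibre-likeness is neither
open nor closed.
\end{theorem}

We do not claim that the dimensions of our examples are minimal, and those in the last part
of Theorem \ref{main2} are very large. In particular we leave the following open.

\begin{question}
Is the necessary criterion sufficient for Fano manifolds of dimension $4$, $5$, $6$ or $7$?
\end{question}

\section*{Notation}

We work over $\C$ and use the terminology of \cite{KM98}. From now on a \emph{Fano variety}
is a terminal $\Q$-factorial projective variety of positive dimension with ample
anticanonical divisor. A \emph{Fano manifold} is a smooth one. We write $N^1(F)$ for the
lattice of Cartier divisors modulo numerical equivalence, and $\HMon(F)$ for the image of
$\Aut(F)$ in $\GL(N^1(F))$.

A \emph{family} is a flat projective morphism $X\to U$ to a smooth connected quasi-projective
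variety, all of whose fibres are Fano varieties. Two Fano manifolds are \emph{deformation
equivalent} if they are joined by a chain of families of Fano manifolds. A \emph{Mori fibre
space} is a projective surjection $f\colon X\to Y$ of normal varieties with connected fibres,
such that $\dim Y<\dim X$, $X$ is $\Q$-factorial and klt, $-K_X$ is $f$-ample and
$\rho(X/Y)=1$.

\section{Preliminary results}

\subsection{Monodromy and fibre-likeness}

\begin{definition}[{\cite[Definition 2.8]{CFST}}]\label{def:mon}
Let $F$ be a Fano variety of dimension $n$. Then $\Mon(F)$ consists of the automorphisms of
the lattice $N^1(F)$ which preserve the following data:
\begin{itemize}
\item the line through $K_F$, the form $(A,B)\mapsto K_F^{n-2}\cdot A\cdot B$ and the nef cone;
\item for each facet of the nef cone, the type of its contraction (divisorial, flipping or
fibre type) and the exceptional divisor, if there is one;
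\item for each face of the nef cone, the deformation type of the image of its contraction.
\end{itemize}
\end{definition}

We shall use the following known facts.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}
\item Let $X\to U$ be flat and projective, with $U$ smooth. The points whose fibre is a Fano
variety form an open subset of $U$, over which $X$ is terminal and $\Q$-factorial.
\item In a family $X\to U$, the spaces $N^1(X_u)_\Q=H^2(X_u,\Q)$ form a local system with
finite monodromy. The invariant classes are exactly the restrictions of $\Q$-divisors on $X$.
\item In a family, the image of $\pi_1(U,u)$ lies in $\Mon(X_u)$ for all $u$ in a dense open
subset of $U$. If the fibres are smooth or have dimension at most three, the nef cone is
locally constant and the inclusion holds for every $u\in U$.
\end{enumerate}
\end{theorem}

For (1) see \cite[12.1.9, 12.1.10]{KM92} and \cite[Chapter VI, \S5]{Nak}. For (2) see
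\cite[\S12.2]{KM92}, \cite[\S6]{dFH} and \cite[Theorem 2.2 and proof of Theorem 2.5]{CFST}.
The first sentence of (3) is \cite[Theorems 2.6, 2.7, 2.12]{CFST}. The argument there applies
wherever the nef cone is locally constant, and this holds for manifolds by \cite{Wis} and for
threefolds by \cite[Theorem 6.9]{dFH}.

A \emph{monodromy group of $F$} is the image of $\pi_1(U,u)$ in $\GL(N^1(F)_\Q)$, for some
family $X\to U$ and some isomorphism $X_u\cong F$. Such a group fixes $K_F$. It does not change
if we replace $U$ by a Zariski neighbourhood of $u$, or by a smooth variety mapping properly
and birationally to $U$, since both induce surjections on $\pi_1$. By passing to finite
\'etale covers of $U$ we see that every subgroup of a monodromy group is a monodromy group.

\begin{definition}[{\cite[Theorem 2.12, Definition 2.14]{CFST}}]\label{def:fl}
Let $f\colon X\to Y$ be a MFS. Let $U_f\subset Y$ be the open set where $Y$ is smooth, $f$ is
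flat and the fibres are Fano varieties. Let $U'_f\subset U_f$ be the largest open subset at
each point $u$ of which the monodromy lies in $\Mon(X_u)$. A Fano variety is
\emph{fibre-like} if it is isomorphic to a fibre of some MFS $f$ over a point of $U'_f$.
\end{definition}

\subsection{From a family to a Mori fibre space}

\begin{proposition}\label{prop:mmp}
For a Fano variety $F$ the following are equivalent:
\begin{enumerate}
\item $F$ is fibre-like;
\item $F$ has a monodromy group $G\subset\Mon(F)$ with $N^1(F)_\Q^G=\Q K_F$;
\item $F$ is a fibre over $U'_f$ of a MFS $f$ with terminal total space whose base is a smooth
projective curve.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). That (1) implies (2) is the argument of \cite[Theorem 3.4]{CFST}.
By Theorem \ref{thm:known}(2) and the $\Q$-factoriality of the total space, the invariant
classes are restrictions of $\Q$-Cartier divisors on it. These restrictions span a line,
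because the relative Picard number is one.

Assume (2), and let $X\to U$ be a family with $X_u\cong F$ and monodromy group $G$.

\emph{Step 1: reduction to a curve.} Replacing $U$ by $U\times\A^1$, we may assume
$\dim U\ge1$. Let $\widetilde U\to U$ be the connected \'etale Galois cover with group $G$
defined by the monodromy. Suppose $\dim U\ge2$ and embed $U$ in a projective space. A general
quadric section of $U$ through $u$ is smooth. Its preimage in $\widetilde U$ is irreducible by
Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}, because the quadrics through $u$ embed
$U\setminus\{u\}$. So the family over this section still has monodromy $G$. By induction we get
a family $X_C\to C$ over a smooth curve through $u$, with monodromy $G$. Let $\overline C$ be
the smooth completion of $C$.

\emph{Step 2: a terminal completion.} Choose a normal projective variety
$\overline X\to\overline C$ whose part over $C$ is $X_C$. Resolve $\overline X$ and run a
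$K$-MMP with scaling over $\overline X$. By \cite{BCHM} it ends with a terminal $\Q$-factorial
variety $X'$ and a birational morphism $\mu\colon X'\to\overline X$ such that $K_{X'}$ is
$\mu$-nef. By Theorem \ref{thm:known}(1), $X_C$ is terminal. So over $X_C$ we have
$K_{X'}=\mu^*K_{X_C}+E$, where $E$ is effective and contains every exceptional divisor. The
negativity lemma gives $E=0$. Thus $\mu$ is small over $X_C$, and it is an isomorphism there
because $X_C$ is $\Q$-factorial.

\emph{Step 3: the MMP over $\overline C$.} The divisor $K_{X'}$ is not pseudoeffective over
$\overline C$. By \cite[Corollary 1.3.3]{BCHM}, some $K$-MMP of $X'$ over $\overline C$ ends
with a contraction of fibre type. All varieties occurring in it are terminal and
$\Q$-factorial. Let $X''\to Y$ be one of its extremal contractions, and assume inductively
that $X''$ agrees with $X_C$ over $C$. Let $L$ be the pull-back of an ample divisor on $Y$.
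The classes $L|_{X_t}$, $t\in C$, form a global section of the local system. So there is a
constant $\lambda\ge0$ with
\[
L|_{X_t}\equiv-\lambda K_{X_t}\quad\text{for all }t\in C .
\]
If $\lambda>0$, no curve lying over $C$ is contracted. Then the contraction is birational and
this step of the MMP is an isomorphism over $C$. If $\lambda=0$, each fibre over $C$ is
contracted to a point, so $Y=\overline C$. The MMP therefore ends with a MFS $f$ over
$\overline C$ which extends $X_C\to C$.

By Theorem \ref{thm:known}(3), $U'_f$ is dense in the curve $\overline C$, so $U'_f\cup\{u\}$
is open. The monodromy at $u$ is $G\subset\Mon(F)$, and hence $u\in U'_f$.
\end{proof}

\begin{remark}
In \cite{CFST2} a Fano manifold is called fibre-like if it is a fibre of a MFS $f$ over the
locus where $f$ is smooth. This agrees with Definition \ref{def:fl}. Indeed, the pull-back of
$f$ to a resolution of that locus is a family of manifolds which coincides with $f$ over a
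dense open set. It satisfies condition (2) above, by Theorem \ref{thm:known}.
\end{remark}

\section{A characterisation of fibre-likeness}

\subsection{The general criterion}

Let $F$ be a Fano variety. Fix $d>0$ such that $-dK_F$ is Cartier and very ample, and embed
$F\subset\pp^N$ by the complete linear system. Let $\HH_0$ be the reduced Hilbert scheme of
subschemes of $\pp^N$ with the Hilbert polynomial of $F$. Let $\HH_{j+1}$ be the singular locus
of $\HH_j$, with its reduced structure.

\begin{definition}\label{def:gamma}
Let $Z$ be an irreducible component of some $\HH_j$ with $[F]\in Z$. Choose a projective
resolution $T\to Z$ which is an isomorphism over the smooth locus. Let $T^\circ\subset T$ be
the open set over which the fibres of the universal family are Fano varieties. Each point
$t\in T$ above $[F]$ gives a monodromy group of $F$, the image of $\pi_1(T^\circ,t)$. The
family is constant along the fibre of $T\to Z$ over $[F]$, so this group depends only on the
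connected component of that fibre containing $t$.

Let $G_1,\dots,G_\ell$ be the groups obtained from all such $Z$ and all such connected
components, and put
\[
\Gamma_i(F):=G_i\cap\Mon(F).
\]
If $\HH_0$ is smooth at $[F]$, then $\ell=1$ and we write $\Gamma(F)$ for $\Gamma_1(F)$.
\end{definition}

For manifolds this is the analogue of the monodromy group used in the study of holomorphic
symplectic manifolds \cite{Mar}. By the next result, the maximal members of the list
$G_1,\dots,G_\ell$ do not depend on any of the choices.

\begin{proposition}\label{prop:univ}
The monodromy groups of $F$ are exactly the subgroups of the groups $G_1,\dots,G_\ell$.
\end{proposition}

\begin{proof}
Each $G_i$ is a monodromy group, hence so are its subgroups. Conversely, let $X\to U$ be a
family with $X_u=F$ and monodromy group $G$.

As $X$ is terminal and $\Q$-factorial, the sheaf $\mathcal L=\oo_X(-dK_X)$ is Cohen--Macaulay
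\cite[Corollary 5.25]{KM98}. The fibre $F$ is cut out by a regular sequence, so
$\mathcal L|_F$ is Cohen--Macaulay too. It agrees with $\oo_F(-dK_F)$ on the smooth locus of
$F$, and therefore everywhere. By Nakayama's lemma $\mathcal L$ is invertible near $F$. The
higher cohomology of $\oo_F(-dK_F)$ vanishes. So after shrinking $U$ around $u$, the sheaf
$\mathcal L$ is relatively very ample, and its direct image is free and commutes with base
change. A suitable basis gives a morphism $\varphi\colon U\to\HH_0$ which induces the family
and the given identification $X_u=F$.

Take the largest $j$ with $\varphi(U)\subset\HH_j$. Then $\varphi(U)$ lies in an irreducible
component $Z$ of $\HH_j$ and meets the smooth locus of $Z$. Hence $\varphi$ lifts to a rational
map $U\dashrightarrow T$. Resolve it by a projective birational morphism $U'\to U$ with $U'$
smooth, and choose $u'\in U'$ above $u$. The resulting morphism sends $U'$ into $T^\circ$ and
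$u'$ to a point $t$ above $[F]$. The monodromy representation of $\pi_1(U',u')$ has image $G$
and factors through $\pi_1(T^\circ,t)$. So $G$ lies in some $G_i$.
\end{proof}

\begin{theorem}[Characterisation]\label{thm:char}
A Fano variety $F$ is fibre-like if and only if $N^1(F)_\Q^{\Gamma_i(F)}=\Q K_F$ for some $i$.
In that case the MFS can be chosen with terminal total space over a smooth projective curve.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:univ}, the monodromy groups contained in $\Mon(F)$ are exactly the
subgroups of the groups $\Gamma_i(F)$. All of them fix $K_F$. Now apply
Proposition \ref{prop:mmp}.
\end{proof}

\begin{remark}\label{rem:old}
The orbit of $[F]$ in $\HH_0$ is $\PGL_{N+1}/\Aut(F)$. The universal family over it becomes
trivial on $\PGL_{N+1}$, so its monodromy group is $\HMon(F)$. Hence
\[
\HMon(F)\subset\Gamma_i(F)\subset\Mon(F)
\]
for some $i$, and we recover \eqref{eq:old}. If $F$ has no non-trivial deformations, the orbit
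is open and $\Gamma(F)=\HMon(F)$. This recovers the rigid case.
\end{remark}

\subsection{Deformation invariance}

\begin{theorem}\label{thm:def}
Let $X\to U$ be a family whose fibres are all smooth, or have dimension at most three. For
every fibre $F$ we have $\ell=1$, and $\Gamma(F)$ is the largest monodromy group of $F$. Parallel
transport along any path from $u$ to $u'$ carries $\Gamma(X_u)$ to $\Gamma(X_{u'})$. In
particular, if one fibre is fibre-like, then all are.
\end{theorem}

\begin{proof}
Let $F$ be a fibre. Its deformations are unobstructed. If $F$ is smooth of dimension $n$, this
holds because $H^2(T_F)=H^2(\Omega_F^{n-1}(-K_F))=0$ by Akizuki--Nakano vanishing. For terminal
threefolds it is a theorem of Sano \cite{Sano}. Moreover $H^1(\oo_F(1))=H^2(\oo_F)=0$, so
$H^1(T_{\pp^N}|_F)=0$ by the Euler sequence. Hence the forgetful map from embedded to abstract
deformations is smooth, and $\HH_0$ is smooth at $[F]$. Thus $\ell=1$. Theorem
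\ref{thm:known}(3), applied to a Zariski neighbourhood of $[F]$, gives $G_1\subset\Mon(F)$. So
$\Gamma(F)=G_1$, and this is the largest monodromy group by Proposition \ref{prop:univ}.

Now choose $d$ such that $-dK_X$ is Cartier and relatively very ample. The claim on parallel
transport is local on $U$, so we may assume that the family is induced by a morphism
$U\to\HH_0$. Its image lies in the smooth locus of $\HH_0$, hence in a single irreducible
component. The groups $\Gamma(X_u)$ are then the monodromy groups, at different base points, of
one local system on a connected open subset of this component. So they correspond under
parallel transport. The last assertion follows from Theorem \ref{thm:char}.
\end{proof}

\section{Double covers and complete intersections}\label{sec:covers}

\subsection{Computing the monodromy group}

Fix $m\ge3$ and $r\ge2$, and put $P=(\pp^m)^r$. We identify $\Pic(P)$ with $\Z^r$ by means of
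the hyperplane classes $H_1,\dots,H_r$. Choose non-zero nef classes $L_1,\dots,L_s$ and ample
classes $A_1,\dots,A_c$, where $s\ge 0$ and $0\le c<m$. We assume that every entry of
$\sum L_j+\sum A_i$ is at most $m$. Take sections $f_j\in H^0(P,2L_j)$ and $g_i\in H^0(P,A_i)$
with the following property, which general sections have by Bertini's theorem.
\begin{itemize}
\item[$(*)$] At every point of $P$, the differentials of those $f_j$ and $g_i$ which vanish
there are linearly independent.
\end{itemize}
In the total space of $\bigoplus L_j$ define
\[
\widetilde F=\{z_j^2=f_j\text{ for all }j\},\qquad
F=\widetilde F\cap\{g_1=\dots=g_c=0\}.
\]
Related constructions of Fano varieties from double covers appear in \cite{Puk,Ou}. Put
\[
\Phi(t)=\prod_{j=1}^s(1+t^{L_j})\prod_{i=1}^c(1-t^{A_i})\in\Z[t_1,\dots,t_r].
\]
Let $\Sigma\subset\Sym_r$ be the group of permutations which preserve each of the multisets
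$\{L_j\}$ and $\{A_i\}$.

\begin{proposition}\label{prop:covers}
The variety $F$ is a Fano manifold of dimension $rm-c$, and:
\begin{enumerate}
\item $\Pic(F)=\Z^r$, the nef cone is spanned by the $H_v$, and
$-K_F=(m+1)\sum H_v-\sum L_j-\sum A_i$;
\item $\sum_{a\in\N^r}h^0(F,a)\,t^a=\Phi(t)\prod_v(1-t_v)^{-m-1}$;
\item $\Sigma\subset\Gamma(F)\subset\Sym_r$, and $\Gamma(F)$ fixes $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By $(*)$, the scheme $\widetilde F$ and its successive sections by the $g_i$ are smooth of
the expected dimension. Let $R=\C[x,z]/(z_j^2-f_j)_j$, where $x$ stands for the $r(m+1)$
homogeneous coordinates of $P$. This is a positively graded complete intersection. Outside a
closed set of codimension $m+1\ge4$, the scheme $\Spec R$ is a $\mathbb G_m^r$-torsor over
$\widetilde F$, and so it is smooth there. Hence $R$ is a normal domain. By Grothendieck's
theorem \cite[XI, Corollaire 3.14]{SGA2}, a local complete intersection which is factorial in
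codimension three is factorial. As $R$ is positively graded, it is therefore factorial, and its
units are constant. It follows that $\Pic(\widetilde F)=\Z^r$. The Lefschetz theorem gives the
same for $F$.

The formula for $K_F$ is adjunction, and it shows that $F$ is Fano. Since $c<m$, the projection
which forgets the $v$-th factor contracts a curve of $F$. On this curve $H_v$ is positive and
the other $H_w$ vanish. So the coordinates of a nef class are non-negative.

(2) For $a\in\N^r$, Kodaira vanishing and the Koszul complex give
\[
h^0(F,a)=\chi(F,a)=\sum_{I,J}(-1)^{|I|}\,
\chi\Bigl(P,\,a-\sum_{i\in I}A_i-\sum_{j\in J}L_j\Bigr).
\]
Each class on the right has all its entries at least $-m$, so its Euler characteristic equals
its $h^0$. Summing over $a$ gives the formula.

(3) The group $\Gamma(F)$ preserves $\Pic(F)$ and the nef cone, so it permutes the $H_v$.
Monodromy preserves cup products and Chern classes. By Riemann--Roch it preserves
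$\chi(F,\cdot)$, and by (2) it fixes $\Phi$.

Let $U$ be the space of all tuples $(f_j,g_i)$ satisfying $(*)$. It is open in a vector space
and carries a family $X\to U$. The classes $H_v$ are defined on $X$, so this family has trivial
monodromy. Let $\widehat\Sigma$ be the group of triples
$(\sigma,\tau,\tau')\in\Sym_r\times\Sym_s\times\Sym_c$ with $\sigma L_j=L_{\tau(j)}$ and
$\sigma A_i=A_{\tau'(i)}$. It acts compatibly on $X$ and $U$ by permuting coordinates and
equations. Let $E$ be the open subset of the regular representation of $\widehat\Sigma$ on which
the action is free. Then
\[
(X\times E)/\widehat\Sigma\longrightarrow(U\times E)/\widehat\Sigma
\]
is a family which has $F$ as a fibre and $\Sigma$ as its monodromy group. By
Theorem \ref{thm:def}, $\Sigma\subset\Gamma(F)$.
\end{proof}

\begin{corollary}\label{cor:ci}
Assume that $c=0$ or $s=0$. Then $\Gamma(F)=\Sigma$, and $F$ is fibre-like if and only if
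$\Sigma$ is transitive on $\{1,\dots,r\}$.
\end{corollary}

\begin{proof}
Suppose $c=0$. The non-constant terms of lowest total degree in $\Phi$ determine the $L_j$ of
lowest total degree, with their multiplicities. Dividing by the corresponding factors and
repeating, we recover the multiset $\{L_j\}$ from $\Phi$. The case $s=0$ is the same. So the
stabiliser of $\Phi$ is $\Sigma$. Finally, the dimension of $(\Q^r)^\Sigma$ is the number of
orbits of $\Sigma$.
\end{proof}

When $s=0$, Theorem \ref{thm:def} extends this to every smooth complete intersection of the
given multidegrees. The case in which all $A_i$ equal $(d,\dots,d)$ is
\cite[Corollary 4.6]{CFST}.

\subsection{The necessary criterion is not sufficient}

\begin{lemma}\label{lem:mon}
Assume that every $L_j$ is ample, and that $\sum L_j$ and every $A_i$ are multiples of
$(1,\dots,1)$. Then $\Mon(F)=\Sym_r$.
\end{lemma}

\begin{proof}
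The group $\Sym_r$ is the full symmetry group of the lattice together with the nef cone. It
fixes $K_F$. Intersection numbers on $F$ are computed on $P$ against the symmetric class
$2^sA_1\cdots A_c$, so they are preserved too.

Let $I$ be a proper subset of $\{1,\dots,r\}$. Since $c<m$, the projection $F\to(\pp^m)^I$ is
surjective with positive-dimensional fibres. All $L_j$ and $A_i$ are ample, so $\Phi$ becomes
$1$ when we set $t_v=0$ for $v\notin I$. By Proposition \ref{prop:covers}(2), every section of a
nef class supported on $I$ is pulled back from $(\pp^m)^I$. Thus the contraction of the face
spanned by $\{H_v\}_{v\in I}$ is of fibre type, with image $(\pp^m)^I$. These data depend only
on $|I|$.
\end{proof}

\begin{theorem}\label{thm:nec}\hfill
\begin{enumerate}
\item For every $n\ge8$ there is a Fano manifold $F$ of dimension $n$ and Picard number two such
that $N^1(F)_\Q^{\Mon(F)}=\Q K_F$ and $F$ is not fibre-like.
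\item For every $r\ge2$ and every subgroup $\Gamma\subset\Sym_r$ there is a Fano manifold $F$
with $N^1(F)=\Z^r$, $\Mon(F)=\Sym_r$ and $\Gamma(F)=\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $r=2$, $c=n-8$, $m=c+4$, and
\[
L_1=(1,2),\qquad L_2=(3,2),\qquad A_1=\dots=A_c=(1,1).
\]
These classes add up to $(m,m)$, and $\dim F=2m-c=n$. By Lemma \ref{lem:mon},
$\Mon(F)=\Sym_2$. The polynomial
\[
\Phi=(1+t_1t_2^2)(1+t_1^3t_2^2)(1-t_1t_2)^c
\]
is not symmetric. So $\Gamma(F)$ is trivial, and $F$ is not fibre-like by
Theorem \ref{thm:char}.

(2) Take $c=0$. Let $L_1,\dots,L_{s-1}$ be the $\Gamma$-orbit of $(1,2,\dots,r)$, and put
$L_s=(m,\dots,m)-\sum_{j<s}L_j$. Choose $m$ so large that all entries of $L_s$ exceed $r$. The
group $\Gamma$ preserves the multiset $\{L_j\}$. Conversely, a permutation which preserves it
sends $(1,2,\dots,r)$ into its $\Gamma$-orbit, and so lies in $\Gamma$. Now apply
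Corollary \ref{cor:ci} and Lemma \ref{lem:mon}.
\end{proof}

\section{Fibre-like manifolds without symmetric deformations}

Let $k\ge3$. The \emph{odd graph} $O_k=(V,E)$ has as vertices the $(k-1)$-element subsets of
$\{1,\dots,2k-1\}$, two of them being adjacent when they are disjoint. Every vertex $v$ has $k$
neighbours, indexed by the elements of the complement of $v$. The automorphism group of $O_k$ is
$\Sym_{2k-1}$ \cite[Corollary 7.8.2]{GR}. We use these graphs because their vertex-transitive
groups of automorphisms are large. This is also what lies behind Godsil's theorem that they are
not Cayley graphs \cite{God}.

\begin{lemma}\label{lem:groups}
If $k\ge6$, every subgroup of $\Sym_{2k-1}$ which is transitive on $V$ contains the alternating
group $\Alt_{2k-1}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{LW}, the number of orbits of a group of degree $n$ on $j$-element subsets is
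non-decreasing for $j\le n/2$. Taking complements, we see that our subgroup is transitive on the
subsets of each size. By \cite{BP}, a group with this property contains $\Alt_n$ unless
$n\in\{5,6,9\}$.
\end{proof}

We apply Section \ref{sec:covers} with $m=k$ and $c=0$, taking
\[
P=\prod_{v\in V}\pp(W_v),\quad\dim W_v=k+1,\qquad
L_e=H_v+H_w\quad\text{for }e=\{v,w\}\in E.
\]
Here $\sum L_e=(k,\dots,k)$. So every choice of forms $f_e$ of bidegree $(2,2)$ satisfying $(*)$
gives a Fano manifold $\{z_e^2=f_e\}_{e\in E}$. We call it a \emph{cover of type $O_k$}. Its
dimension is $k\binom{2k-1}{k-1}$.

\begin{theorem}\label{thm:odd}
Let $k\ge19$ with $k\not\equiv2\pmod 3$, and let $F$ be a cover of type $O_k$. Then $F$ is
fibre-like, but no Fano manifold deformation equivalent to $F$ satisfies the sufficient criterion.
\end{theorem}

The proof has two parts. We first determine the whole deformation class of $F$. We then show
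that a large group of automorphisms would make two branch divisors tangent.

\subsection{The deformation class}

\begin{proposition}\label{prop:class}
Let $F'$ be a Fano manifold deformation equivalent to a cover $F$ of type $O_k$. Then $F'$ is a
cover of type $O_k$, and its branch divisors $D_e=\{f_e=0\}$ are prime.
\end{proposition}

\begin{proof}
Identify $\Pic(F')$ with $\Pic(F)=\Z^V$ by parallel transport. This preserves intersection
numbers and Euler characteristics. By Theorem \ref{thm:known}(3) it preserves the nef cone, and
so by Kodaira vanishing it preserves $h^0$ of nef classes. For $I\subset V$ let $F'\to Y_I$ be
the contraction of the face spanned by $\{H_v\}_{v\in I}$. The variety $Y_I$ is normal. By the
contraction theorem, these $H_v$ descend to line bundles on $Y_I$ whose sum is ample. Their
spaces of sections are given by Proposition \ref{prop:covers}(2).

For a vertex $v$ we get $h^0(Y_v,aH_v)=\binom{a+k}{k}$. So $Y_v$ has dimension $k$ and carries
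an ample line bundle of degree one with $k+1$ independent sections. By
\cite[Theorem 1.1]{KO} such a polarised variety is $(\pp^k,\oo(1))$. We obtain a morphism
$\pi\colon F'\to P$. It is finite because $\sum H_v$ is ample. Comparing intersection numbers
with those of $F$, it is surjective of degree $2^{|E|}$.

For an edge $e=\{v,w\}$ we get
\[
h^0(Y_e,aH_v+bH_w)=h^0(\pp^k\times\pp^k,\oo(a,b))+h^0(\pp^k\times\pp^k,\oo(a-1,b-1)).
\]
So the finite morphism $Y_e\to\pp^k\times\pp^k$ has degree two. The trace-free part of the
direct image of $\oo_{Y_e}$ is reflexive of rank one, hence invertible, and the formula shows
that it is $\oo(-1,-1)$. Thus $Y_e=\{z_e^2=f_e\}$ for a form $f_e$ of bidegree $(2,2)$. The
divisor $D_e$ is reduced because $Y_e$ is normal. The section $z_e\in H^0(F',L_e)$ is not pulled
back from $P$.

We claim that $D_e$ is prime. Every effective divisor $D$ on $F'$ is nef: we have $D\sim\pi^*A$
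for some $A$, and $(\deg\pi)A\sim\pi_*D$ is effective on $P$. If the divisor of $z_e$ were not
prime, it would therefore be the sum of a member of $|H_v|$ and a member of $|H_w|$. Then $z_e$
would be a product of two linear forms pulled back from $P$, which is false. So the divisor of
$z_e$ is prime, and its image $D_e$ is irreducible.

The $D_e$ are distinct prime divisors, since their classes differ. By Kummer theory, the finite
flat $P$-scheme $F''=\{z_e^2=f_e\}_{e\in E}$ is then integral. It is a local complete
intersection and is regular in codimension one, so it is normal. The sections $z_e$ define a
finite morphism $F'\to F''$. Both sides have degree $2^{|E|}$ over $P$, so this morphism is
birational and hence an isomorphism. In particular $F''$ is smooth, which by the Jacobian
criterion is condition $(*)$.
\end{proof}

\subsection{Automorphisms}

Consider a cover of type $O_k$. Fix a vertex $v$ with neighbours $w_1,\dots,w_k$, and put
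$W=W_v$. Write the form attached to the edge $\{v,w_i\}$ as
\[
f_i(x,y)=y^{T}M_i(x)\,y,\qquad x\in W,\ y\in W_{w_i},
\]
where $M_i$ is a symmetric $(k+1)\times(k+1)$ matrix of quadratic forms. Put
\[
\xi_i(x,y)=\partial_xf_i(x,y)\in W^*,\qquad
Z=\{\det M_1=\dots=\det M_k=0\}\subset\pp(W).
\]

\begin{lemma}\label{lem:trans}\hfill
\begin{enumerate}
\item Let $x\ne0$ and $I\subset\{1,\dots,k\}$, and let $0\ne y_i\in\ker M_i(x)$ for $i\in I$.
Then the covectors $\xi_i(x,y_i)$, $i\in I$, are linearly independent and vanish on $x$.
\item The set $Z$ has exactly $(2k+2)^k$ points. At each of them every $M_i$ has corank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a point of $P$ with coordinate $x$ at $v$ and coordinate $y_i$ at $w_i$ for $i\in I$.
There $f_i=0$ and $\partial_yf_i=0$, so the differential of $f_i$ is $\xi_i(x,y_i)$. Independence
is condition $(*)$. Euler's formula gives $\xi_i(x,y_i)(x)=2f_i(x,y_i)=0$.

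(2) Let $[x]\in Z$. For every choice of non-zero $y_i\in\ker M_i(x)$, the $k$ covectors
$\xi_i(x,y_i)$ form a basis of $x^\perp\subset W^*$. If we fix all the vectors except $y_i$,
their determinant is a quadratic form on $\ker M_i(x)$ with no non-trivial zero. So this kernel
is a line. The adjugate of $M_i(x)$ is then a non-zero multiple of $y_iy_i^T$, and the
differential of $\det M_i$ at $x$ is a non-zero multiple of $\xi_i(x,y_i)$. Hence the $k$
equations of $Z$, each of degree $2k+2$, are transversal at every point of $Z$. B\'ezout's
theorem gives the count.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
Here $\Sigma=\Aut(O_k)$ is transitive on $V$, so $F$ is fibre-like by Corollary \ref{cor:ci}. By
Proposition \ref{prop:class}, it remains to show that if $F'$ is any cover of type $O_k$, then
$\Aut(F')$ is not transitive on the classes $H_v$. Suppose that it is.

\emph{Step 1: the stabiliser of a vertex.} An automorphism of $F'$ permutes the $H_v$. So it
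descends to an automorphism of $P$ which permutes the factors and preserves the branch divisor
$\sum D_e$. The $D_e$ are prime of class $2L_e$, so the induced permutation of $V$ is an
automorphism of $O_k$. The linear algebraic group $\Aut(F')$ has a finite subgroup $G$ which meets
every connected component \cite[Lemme 5.11]{BS}. Then $G$ is transitive on $V$, and its image
contains $\Alt_{2k-1}$ by Lemma \ref{lem:groups}. So the stabiliser $G_v$ permutes
$w_1,\dots,w_k$ through a group containing $\Alt_k$.

Let $\gamma\in G_v$, and choose linear lifts of the maps it induces between the factors of $P$.
Then $f_{\gamma(i)}(\gamma x,\gamma y)=\lambda_if_i(x,y)$ for constants $\lambda_i\ne0$. Hence
$\gamma$ maps $\ker M_i(x)$ onto $\ker M_{\gamma(i)}(\gamma x)$, it preserves $Z$, and
\begin{equation}\label{eq:equiv}
\xi_{\gamma(i)}(\gamma x,\gamma y)\circ\gamma=\lambda_i\,\xi_i(x,y).
\end{equation}

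\emph{Step 2: an element with a large fixed space.} Let $Q\subset\Alt_k$ be the non-abelian
$3$-group generated by $(123)$ and $(147)(258)(369)$. Let $S$ be a Sylow $3$-subgroup of the
preimage of $Q$ in $G_v$. It maps onto $Q$. The number $|Z|=(2k+2)^k$ is prime to $3$, so $S$
fixes a point $[x_0]\in Z$. Lift the action of $S$ on $\pp(W)$ to a linear action on $W$ by
requiring it to fix the vector $x_0$.

By Lemma \ref{lem:trans}, the covectors $\xi_i$ at $x_0$ split $x_0^\perp$ into $k$ lines. By
\eqref{eq:equiv}, $S$ permutes these lines as it permutes their indices. In particular it acts by
a character on each line with index $i>9$. It acts trivially on $W^*/x_0^\perp$. Let $\gamma\in S$
be a commutator with non-trivial image in $Q$. Then $\gamma$ acts trivially on those $k-9$ lines
and on $W^*/x_0^\perp$. As $\gamma$ has finite order, there is a $\gamma$-invariant decomposition
\[
W=W'\oplus W'',\qquad\gamma|_{W'}=\mathrm{id},\qquad\delta:=\dim W''\le9 .
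\]

\emph{Step 3: a point of tangency.} Choose $i$ with $\gamma(i)\ne i$. On
$\pp(W')\times\pp(W_{w_i})$, which has dimension $2k-\delta$, consider the equations
\[
M_i(x)\,y=0,\qquad\xi_i(x,y)|_{W''}=0 .
\]
They are given by $k+1$ sections of $\oo(2,1)$ and $\delta$ sections of $\oo(1,2)$. Both line
bundles are ample, and $k+1+\delta\le2k-\delta$ because $k\ge19$. So there is a solution $(x,y)$.

We have $\gamma x=x$. The covector $\xi_i(x,y)$ vanishes on $W''$, so it is $\gamma$-invariant.
Therefore $\gamma y\in\ker M_{\gamma(i)}(x)$, and \eqref{eq:equiv} gives
\[
\xi_{\gamma(i)}(x,\gamma y)=\lambda_i\,\xi_i(x,y).
\]
This contradicts Lemma \ref{lem:trans}(1) for $I=\{i,\gamma(i)\}$.
\end{proof}

\section{Singular examples}

\subsection{Toric quotients}

With terminal singularities, the necessary criterion fails to be sufficient already in dimension
four.

\begin{theorem}\label{thm:toric}
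Let $m\ge2$, and let $\mu_7$ act on $\pp^m\times\pp^m$ with weights $(-1,0,\dots,0,1)$ on the
first factor and $(-2,0,\dots,0,2)$ on the second. The quotient $F$ is a toric Fano variety which
satisfies the necessary criterion and is not fibre-like.
\end{theorem}

\begin{proof}
At a fixed point, the tangent weights include one of the pairs $\pm(1,2)$, $(1,-1)$ from the first
factor, and one of the pairs $\pm(2,4)$, $(2,-2)$ from the second. These four non-zero residues
either contain two opposite ones or equal $\pm(1,2,2,4)$. For $j=1,\dots,6$, the least positive
residues of $j(1,2,2,4)$ modulo $7$ add up to $9,11,20,8,17,19$. So in all cases every non-trivial
element has age greater than one, and $F$ is terminal by the Reid--Tai criterion
\cite[(4.11)]{Reid}. The action is free in codimension one, so $F$ is a Fano variety.

The bundle $\oo(a,b)$ descends to $F$ exactly when $\mu_7$ acts with the same weight on its fibres
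at all fixed points. This happens exactly when $7$ divides $a$ and $b$, so $N^1(F)=7\Z^2$. The nef
cone, $K_F$ and the intersection form are symmetric. The two actions of $\mu_7$ have the same image
in $\PGL_{m+1}$, so the two extremal contractions are of fibre type with isomorphic images. Hence
$\Mon(F)=\Sym_2$.

Terminal $\Q$-factorial toric Fano varieties are rigid \cite[Theorem 7.1]{dFH}. By
Remark \ref{rem:old}, it is enough to show that no automorphism of $F$ exchanges the two
contractions. The locus where $\mu_7$ acts freely is the universal cover of the smooth locus of
$F$. So such an automorphism lifts to an automorphism of $\pp^m\times\pp^m$ which exchanges the
factors and normalises $\mu_7$. Say that it acts on $\mu_7$ by $\zeta\mapsto\zeta^j$. Comparing
weights, the subsets $\{0,\pm j\}$ and $\{0,\pm2\}$ of $\Z/7$ are translates of each other, and so
are $\{0,\pm2j\}$ and $\{0,\pm1\}$. Each of these sets has three elements with sum zero, so both
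translations are trivial. Thus $j=\pm2$ and $2j=\pm1$, which is impossible modulo $7$.
\end{proof}

\subsection{Fibre-likeness is neither open nor closed}

Take coordinates $x=(x',x'')$, $y=(y',y'')$, $z$, $w$ on $\A^{18}$, where each of
$x',x'',y',y''$ consists of four variables. Let $T=\mathbb G_m^2$ act with weights
\[
\deg x=(1,0),\quad\deg y=(0,1),\quad\deg z=(1,2),\quad\deg w=(2,1).
\]
Put $\Omega=\{(x,w)\ne0,\ (y,z)\ne0\}$. The quotient $\Omega/T$ is a projective $\Q$-factorial toric
variety whose nef cone is spanned by $(2,1)$ and $(1,2)$. Let $g(p,q)=\sum_{i=1}^4p_iq_i^2$, and
define
\[
V_{\alpha,\beta}=\{g(x',y')=\alpha z,\ \ g(y'',x'')=\beta w\}\subset\A^{18},\qquad
F_{\alpha,\beta}=(V_{\alpha,\beta}\cap\Omega)/T .
\]
The idea of making the nef cone jump, by means of an equation which eliminates a variable for
non-zero values of a parameter, is taken from \cite{Tot}.

\begin{theorem}\label{thm:jump}
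The $F_{\alpha,\beta}$ form a family of Fano varieties over $\A^2$, and
$F_{\alpha,\beta}\cong\pp^7\times\pp^7$ if $\alpha\beta\ne0$. The variety $F_{\alpha,\beta}$ is
fibre-like if and only if $\alpha\beta\ne0$ or $\alpha=\beta=0$.
\end{theorem}

\begin{proof}
Each $V=V_{\alpha,\beta}$ is a complete intersection of dimension $16$, so these schemes are flat
over $\A^2$. Taking $T$-invariants preserves flatness and commutes with base change. Hence the
$F=F_{\alpha,\beta}$ are the fibres of a flat projective morphism.

\emph{The class group.} The variety $V$ is a product of two factors, each isomorphic to $\A^8$ or
to $Q\times\A^1$, where $Q=\{g=0\}\subset\A^8$. In each factor $Q$ the function $q_1$ generates a
prime ideal, and after inverting it we can eliminate $p_1$. By Nagata's criterion the coordinate
ring of $V$ is factorial. It is positively graded, so its units are constant.

The set $B=V\cap(\{x=0\}\cup\{y=0\})$ has codimension at least two in $V$ and contains
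$V\setminus\Omega$. The action of $T$ is free outside $B$, and all stabilisers on $\Omega$ have order
at most three. So $F$ is normal and $\Q$-factorial, with $\Cl(F)=\Z^2$. By adjunction
$-K_F=(8,8)$, which is ample.

\emph{The singularities.} The blow-up of $Q$ along $\{q=0\}$ is smooth, since in a typical chart it
is given by $p_1+\sum_{i\ge2}p_iq_i^2=0$. Its exceptional divisor has discrepancy one, and the
preimage of $\{p=0\}$ in it has codimension three. Taking products, we get a resolution
$\widetilde V\to V$ all of whose discrepancies are positive. So $V$ is terminal, and $F$ is terminal
away from the image of $B$.

Each of the conditions $x=0$ and $y=0$ imposes $p=0$ on one factor and $q=0$ on the other. So the
preimage of $B$ in $\widetilde V$ has codimension at least four, and every divisor over $V$ with
centre in $B$ has log discrepancy at least four. \'Etale locally, $F$ is the quotient of a slice to
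the $T$-action by a group of order at most three which acts freely in codimension one. By the proof
of \cite[Proposition 5.20]{KM98}, every divisor over $F$ with centre in the image of $B$ has log
discrepancy at least $4/3$. Thus $F$ is terminal.

\emph{Fibre-likeness.} If $\alpha\beta\ne0$ we can eliminate $z$ and $w$, and
$F=\pp^7\times\pp^7$. If $\alpha=\beta=0$, the involution
\[
x'\leftrightarrow y'',\qquad y'\leftrightarrow x'',\qquad z\leftrightarrow w
\]
acts on $F$ and exchanges the classes $(1,0)$ and $(0,1)$. In both cases the sufficient criterion
holds.

By symmetry it remains to treat the case $\alpha=0$, $\beta\ne0$. Then $x=0$ forces $w=0$, so
$x\ne0$ on $V\cap\Omega$. Thus $(1,0)$ defines a morphism $F\to\pp^7$. It spans an extremal ray of the
nef cone, and its contraction is of fibre type. The class $(1,2)$ is nef. It is not ample, because
$z$ vanishes nowhere on the seven-dimensional projective subvariety $\{y=0\}\subset F$. So it spans
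the other extremal ray. It is big, being the sum of the ample class $(1,1)$ and the effective class
$(0,1)$, so its contraction is birational. Hence $\Mon(F)$ is trivial and $F$ is not fibre-like.
\end{proof}

\begin{remark}
This example depends on the requirement in Definition \ref{def:fl} that the monodromy lie in
$\Mon(F)$. One may weaken the definition by allowing all fibres over $U_f$. The proof of
Theorem \ref{thm:char} then characterises the weaker property, with $G_i$ in place of
$\Gamma_i(F)$. For manifolds and for threefolds the two properties coincide, by
Theorem \ref{thm:def}. We do not know whether the weaker one is open in general.
\end{remark}

\end{document}
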